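\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\,\rd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

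\begin{document}

\title{Distance preservers in arbitrary finite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15B99 (primary); 43A35, 46C20, 53C35 (secondary)}
\keywords{Entrywise preserver, positive squares, Lorentz--Gram matrix,
symmetric space, Berezin kernel, Wallach set}

\begin{abstract}
Belton, Guillot, Khare and Putinar classified the entrywise preservers of
Lorentz--Gram matrices and asked whether a comparable functional calculus
exists for any fixed number of positive squares. We answer this question in
two settings. For entrywise transforms, in any number of variables and with
no regularity assumption, we find every function that keeps the number of
positive squares bounded, and we compute the exact bound. We do the same for
continuous matrix-valued transforms on the infinite-dimensional real, complex
and quaternionic symmetric spaces of non-compact type and finite rank at least
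two. There the L\'evy measure is carried by a Wallach set, and no non-constant
continuous function of the Riemannian distance has finitely many positive
squares.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schoenberg determined the functions that carry Euclidean distances to
Euclidean distances and spherical distances to spherical ones
\cite{Sch38,Sch42}. The case of Lobachevsky space was settled recently by
Belton, Guillot, Khare and Putinar \cite{BGKP}. Its Gram matrices have one
positive eigenvalue, and their preservers are built from a power $t^\alpha$
and a Bernstein function of $\log t$. In \cite[Section~8]{BGKP} it is asked
whether a tractable calculus survives for indefinite structures with a fixed
number of positive squares.

A form with $k$ positive squares gives rise to two geometries, which coincide
when $k = 1$. Its positive lines form a pseudo-hyperbolic space, which is
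anti-de Sitter space if $k = 2$; here the Gram invariant of two points is a
number. Its positive $k$-planes form a Riemannian symmetric space of rank $k$;
here the Gram invariant is a $k \times k$ matrix. We classify the transforms
for both, allowing any finite number of positive squares in the image.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{Lobachevsky} & \textbf{Lines, $k \ge 2$} &
 \textbf{Planes, $k \ge 2$} \\
\midrule
Gram invariant & $t \ge 1$ & $t \ge 1$ & matrix $g$, $g^* g \succeq I$ \\
Growing terms & $t^\alpha$ ($0 < \alpha \le 1$), $\log t$ & $t$ &
 completely positive in $g$ \\
Decaying terms & $t^{-s}$ & none & Berezin kernels \\
Their parameters & $( 0, \infty ]$ & none & Wallach set \\
Established in & \cite{BGKP}, Theorem~\ref{entrywise} &
 Theorem~\ref{entrywise} & Theorem~\ref{blockwise} \\
\bottomrule
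\end{tabular}\vspace{4pt}
\caption{Transforms with finitely many positive squares.}
\end{table}

Let $\cM_k$ consist of the real symmetric matrices with entries in
$[ 1, \infty )$, unit diagonal and at most $k$ positive eigenvalues. Suppose
$k_1 = \cdots = k_p = 1$ and $k_{p + 1}, \ldots, k_m \ge 2$. We show in
Theorem~\ref{entrywise} that a function $f : [ 1, \infty )^m \to \R$, applied
entrywise to $\cM_{k_1} \times \cdots \times \cM_{k_m}$, produces a bounded
number of positive eigenvalues if and only if
\begin{equation}\label{rep}
f( t ) = \sum_{j \le p} \sum_{\alpha \in A_j} c_{j, \alpha} t_j^\alpha +
\sum_{j > p} c_j t_j + B( t_1, \ldots, t_p ),
\end{equation}
where the sets $A_j \subseteq ( 0, 1 ]$ are finite, $c_{j, \alpha} > 0$,
$c_j \ge 0$ and
\begin{equation}\label{bern}
B( u ) = c + \sum_{j \le p} b_j \log u_j +
\int_{[ 0, \infty ]^p \setminus \{ 0 \}} ( 1 - u^{-s} ) \std\nu( s ).
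\end{equation}
Here $c \in \R$, $b_j \ge 0$ and $\nu$ is a positive measure with
$\int \min\{ | s |, 1 \} \std\nu < \infty$. The least bound is
\begin{equation}\label{count}
\sum_{j \le p} | A_j | + \sum_{j > p, \ c_j > 0} k_j + \epsilon,
\qquad \text{where } \epsilon :=
\begin{cases} 1 & \text{if } \sup B > 0, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
The main theorem of \cite{BGKP} is the case in which $m = p = 1$ and this
bound equals~$1$.

For the symmetric spaces of rank $k \ge 2$, over $\R$, $\C$ or $\HH$, we show
in Theorem~\ref{blockwise} that a continuous matrix-valued transform has
finitely many positive squares if and only if it has the form $C + L - P$,
where $C$ is constant, $L$ is linear and completely positive, and $P$ is an
integral of Berezin kernels. Again we compute the number of positive squares.
The fractional powers and logarithms of the rank-one theory disappear, because
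the Wallach set has a gap next to the origin.

Both proofs begin with Lemma~\ref{cloning}: a transform with finitely many
positive squares is monotone for the Loewner order. Its derivative is then a
positive-semidefinite kernel, and the indefinite problem becomes a definite
one. In particular, Krein's classification of screw lines, which is used in
\cite{BGKP}, is not needed. The lemma develops the blow-up construction of
\cite{BGKP}; replication of blocks also appears in the study of inertia
preservers on domains adjacent to the origin \cite{BGKP-inertia}. The link
between entrywise monotonicity and positivity of the derivative is due to Hiai
\cite{Hiai} in the positive-semidefinite setting. That powers preserve $\cM_1$
was shown by Monod and Py \cite{MP}.

Two earlier results are close to Theorem~\ref{blockwise}. Its definite case,
Proposition~\ref{bochner}, is a form of Olshanski's description of the
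admissible unitary representations of the classical groups of finite rank
\cite{Ols78,Ols84}; we include a direct proof, which uses his semigroup method.
Duchesne \cite{Duc} showed that in higher rank these groups have no exotic
representations of finite index, which anticipates Corollary~\ref{rigid}. What
Theorem~\ref{blockwise} adds is an exact formula for every transform, with no
irreducibility hypothesis, together with its index.

Section~\ref{sec:prelim} contains the definitions and the monotonicity lemma.
The entrywise theorem is proved in Section~\ref{sec:entry} and the blockwise
theorem in Sections~\ref{sec:berezin} and~\ref{sec:block}. Geometric
consequences follow in Section~\ref{sec:conseq}, and Section~\ref{sec:end}
states what we have not settled.

\subsection{Notation}

We write $n_+( A )$ for the number of positive eigenvalues of a Hermitian
matrix, and $A \succeq A'$ if $A - A'$ is positive semidefinite. The function
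$n_+$ is monotone, subadditive and lower semicontinuous, and
$n_+( V^* A V ) \le n_+( A )$. The symbols $\bone$ and $J$ denote a vector and
a square matrix with all entries~$1$, and $g^{-*} := ( g^* )^{-1}$. For
$u \in [ 1, \infty )^p$ and $s \in [ 0, \infty ]^p$ we let
$| s | := \sum s_j$ and $u^{-s} := \prod u_j^{-s_j}$, where $1^{-\infty} := 1$
and $x^{-\infty} := 0$ for $x > 1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The entrywise setting}

Fix $k_1, \ldots, k_m$ as above, with $0 \le p \le m$. Let $\cG$ be the set of
tuples $( M_1, \ldots, M_m )$ of matrices of a common size, with
$M_j \in \cM_{k_j}$, and define $\cG^*$ in the same way but without requiring
unit diagonals. We regard a tuple as a matrix with entries in
$S := [ 1, \infty )^m$, and we order tuples componentwise.

If $M \in \cM_1$ then $m_{a b} = v_a v_b ( 1 - \langle z_a, z_b \rangle )$,
where $v_a > 0$ and the vectors $z_a$ lie in the open unit ball of a Euclidean
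space. The binomial and logarithmic series and the Schur product theorem then
give the following; see \cite[Section~3]{BGKP}.

\begin{lemma}\label{powers}
Let $M \in \cM_1$. Then $[ m_{a b}^{-s} ] \succeq 0$ for
$s \in [ 0, \infty ]$, the matrix $[ \log m_{a b} ]$ is conditionally negative
definite, and $n_+( [ m_{a b}^\alpha ] ) = 1$ for $\alpha \in ( 0, 1 ]$.
\end{lemma}

\subsection{The blockwise setting}

Let $\F \in \{ \R, \C, \HH \}$, let $G$ be the identity component of
$GL_k( \F )$ and let
\[
S := \{ g \in G : g^* g \succeq I \}.
\]
This is a semigroup which is closed under the adjoint. For linear maps
$X = ( X_+, X_- )$ and $Y = ( Y_+, Y_- )$ from $\F^k$ to
$\F^k \oplus \ell^2( \F )$, let
\[
[ X, Y ] := X_+^* Y_+ - X_-^* Y_-.
\]
We call $X$ a \emph{frame} if $X_+ \in G$ and $[ X, X ] = I$, and a
\emph{generalised frame} if $X_+ \in G$ and $[ X, X ] \succeq I$. Let
$\cG = \cG_k( \F )$ and $\cG^*$ be the sets of block matrices
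$\bigl[ [ X_i, X_j ] \bigr]$ formed from finitely many frames and generalised
frames, respectively.

A frame may be written as $X = ( a, Z a )$, with $a \in G$ and $\| Z \| < 1$.
If $Y = ( b, W b )$ is another then
\begin{equation}\label{ball}
g := [ X, Y ] = a^* ( I - Z^* W ) b \in G.
\end{equation}
The range of $Y' := Y - X g$ is orthogonal to the maximal positive subspace
spanned by $X$, so $g^* g = I - [ Y', Y' ] \succeq I$ and $g \in S$. Every
$g \in S$ occurs: take $X = ( I, 0 )$ and
$Y = ( g, ( g^* g - I )^{1 / 2} )$. The generalised frames are the maps $X a$,
where $X$ is a frame and $a \in S$. Hence the blocks of any element of $\cG^*$
lie in $S$, and $[ a_i^* a_j ] \in \cG^*$ for any $a_1, \ldots, a_n \in S$.

The ranges of frames are the points of the symmetric space $\cX_k( \F )$. We
write the singular values of $g \in S$ as
$\cosh \theta_1 \ge \cdots \ge \cosh \theta_k$, with $\theta_k \ge 0$, and let
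$\theta( g ) := ( \theta_1, \ldots, \theta_k )$. If $x$ and $y$ are the ranges
of $X$ and $Y$ then $\theta( x, y ) := \theta( [ X, Y ] )$ is their
\emph{vector distance}, and its Euclidean norm is the Riemannian distance
$d( x, y )$. Lobachevsky space is $\cX_1( \R )$.

\subsection{Finite index forces monotonicity}

In the entrywise setting, a \emph{transform} is any function $F : S \to \R$.
In the blockwise setting, it is a function $F : S \to \C^{m \times m}$ such
that $F( g^* ) = F( g )^*$. In both, we let $F[ M ] := [ F( m_{i j} ) ]$ and
define the \emph{index}
\[
\kappa( F ) := \sup\{ n_+( F[ M ] ) : M \in \cG \}.
\]
We call $F$ \emph{positive} if $\kappa( -F ) = 0$.

\begin{lemma}\label{cloning}
Suppose $\kappa( F ) < \infty$, in either setting.
\begin{itemize}
\item[(1)] If $M \in \cG^*$ then $n_+( F[ M ] ) \le \kappa( F )$.
\item[(2)] If $M$, $M' \in \cG^*$ and $M \succeq M'$ then
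$F[ M ] \succeq F[ M' ]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ and $M'$ be as in (2), let $A := M - M'$ and consider
\[
M^{(r)} := J_r \otimes M - I_r \otimes A,
\]
which has $M'$ in its $r$ diagonal positions and $M$ elsewhere. This lies in
$\cG^*$. In the entrywise setting, that is because
$M^{(r)} \preceq J_r \otimes M$. In the blockwise setting, write
$M = \bigl[ [ X_i, X_j ] \bigr]$ and $A = [ Y_i^* Y_j ]$, and take the
generalised frames $X_i + Y_i^{(e)}$ for $e = 1, \ldots, r$. Here the copies
$( Y_i^{(e)} )_i$ of $( Y_i )_i$ are placed in subspaces of $\ell^2( \F )$ that
are orthogonal to each other and to every~$X_i$.

With $\Delta := F[ M ] - F[ M' ]$, the matrix
$F[ M^{(r)} ] = J_r \otimes F[ M ] - I_r \otimes \Delta$ is unitarily
equivalent to
\begin{equation}\label{split}
( r F[ M ] - \Delta ) \oplus ( -\Delta )^{\oplus ( r - 1 )}.
\end{equation}
For (1), obtain $M'$ from $M$ by replacing its diagonal entries with the
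identity of~$S$. The same construction shows that $M^{(r)} \in \cG$, so
$n_+( F[ M ] - r^{-1} \Delta ) \le \kappa( F )$, and we let $r \to \infty$.
For (2), it now follows from (1) and (\ref{split}) that
$( r - 1 ) \, n_+( -\Delta ) \le \kappa( F )$ for every $r$, so
$\Delta \succeq 0$.
\end{proof}

\section{Characterisation of entrywise preservers}\label{sec:entry}

\begin{theorem}\label{entrywise}
A function $f : [ 1, \infty )^m \to \R$ has finite index if and only if it has
the representation \textup{(\ref{rep})--(\ref{bern})}. In this case
$\kappa( f )$ is equal to \textup{(\ref{count})}.
\end{theorem}

If $f$ has this representation then Lemma~\ref{powers} shows that each power
contributes at most one positive eigenvalue, and the term $c_j t_j$ contributes
at most $k_j$. By the same lemma and the Schur product theorem, the matrix
$B[ M ]$ is conditionally negative definite, so $n_+( B[ M ] ) \le 1$. If
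$\sup B \le 0$ then $b = 0$, the measure $\nu$ is finite and
$B( u ) = \sup B - \int u^{-s} \std\nu$, so $B[ M ] \preceq 0$. Thus
$\kappa( f )$ is at most (\ref{count}).

For the rest of the proof we suppose that $\kappa( f ) < \infty$. We use the
following case of the representation theorem for bounded positive-definite
functions on an abelian semigroup \cite[Theorem~4.2.8]{BCR}: if
$g : [ 1, \infty )^p \to \R$ is bounded and the kernel
$( u, v ) \mapsto g( u v )$ is positive semidefinite, where the product is
coordinatewise, then
\begin{equation}\label{laplace}
g( u ) = \int_{[ 0, \infty ]^p} u^{-s} \std\mu( s )
\end{equation}
for a finite positive measure $\mu$. (The functions $u \mapsto u^{-s}$ are the
bounded characters of this semigroup.)

\subsection{The variables with several positive squares}

For $h \in [ 0, \infty )^m$, let $\Delta_h( t ) := f( t + h ) - f( t )$. If
$t$, $t' \in S$ are such that $t'_j \ge t_j$ for all $j \le p$ then
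\[
\begin{bmatrix} t + h & t' + h \\ t' + h & t + h \end{bmatrix} \succeq
\begin{bmatrix} t & t' \\ t' & t \end{bmatrix}
\]
and both lie in $\cG^*$. Lemma~\ref{cloning} gives that
\begin{equation}\label{incr}
| \Delta_h( t' ) | \le \Delta_h( t ).
\end{equation}
Hence $f$ is non-decreasing and midpoint concave in each variable, so is
concave in each variable on $( 1, \infty )$, and
$0 \le \Delta_h \le \Delta_h( \bone )$.

Write $t = ( u, w )$, with $u \in [ 1, \infty )^p$. By (\ref{incr}), every
$\Delta_h$ is independent of $w$. Taking $h = ( u - \bone, 0 )$ gives that
\[
f( u, w ) = f( u, \bone ) + f( \bone, w ) - f( \bone, \bone ),
\]
and taking $h = ( 0, h' )$ shows that $f( \bone, w ) - f( \bone, \bone )$ is
additive in $w - \bone$. It is also monotone, so it equals
$\sum_{j > p} c_j ( w_j - 1 )$ with each $c_j \ge 0$. It remains to study
$f_0( u ) := f( u, \bone )$, which has finite index as a function of $p$
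variables.

\subsection{The interior}

Fix $j \le p$ and $a > 1$, and let $0 < h < a - 1$. Given
$u^{(1)}, \ldots, u^{(n)} \in [ 1, \infty )^p$, we apply Lemma~\ref{cloning} to
\[
M = [ a u^{(i)} u^{(l)} ] \qquad \text{and} \qquad
M' = [ a u^{(i)} u^{(l)} - h e_j ].
\]
This shows that $u \mapsto h^{-1} ( f_0( a u ) - f_0( a u - h e_j ) )$ defines
a positive-semidefinite kernel. These functions are bounded, by (\ref{incr}).
By concavity they decrease, as $h \to 0+$, to the left partial derivative of
$f_0$ at $a u$, which therefore has the form (\ref{laplace}).

As $a > 1$ is arbitrary and Laplace transforms are unique, it follows that
$f_0$ is smooth on $( 1, \infty )^p$ and that
\[
u_j \partial_j f_0( u ) = \int u^{-s} \std\nu_j( s )
\qquad \bigl( u \in ( 1, \infty )^p \bigr)
\]
for a positive Radon measure $\nu_j$ on $[ 0, \infty )^p - e_j$. Equality of
mixed derivatives gives that
\begin{equation}\label{mixed}
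s_i \std\nu_j( s ) = s_j \std\nu_i( s ).
\end{equation}
If $i \ne j$ then $\nu_i$ vanishes on $\{ s_j < 0 \}$. By (\ref{mixed}), the
part of $\nu_j$ on this set is carried by
$\{ -\alpha e_j : 0 < \alpha \le 1 \}$; we regard it as a finite measure
$\sigma_j$ on $( 0, 1 ]$. Let $b_j := \nu_j( \{ 0 \} )$ and define
$\nu := | s |^{-1} \sum_i \nu_i$ on $[ 0, \infty )^p \setminus \{ 0 \}$. There
$\nu_j = s_j \nu$, again by (\ref{mixed}). Integrating, we see that if
$1 < a < \min_j u_j$ then
\[
f_0( u ) - f_0( a \bone ) =
\sum_j \int \frac{u_j^\alpha - a^\alpha}{\alpha} \std\sigma_j( \alpha ) +
\sum_j b_j \log \frac{u_j}{a} + \int ( a^{-| s |} - u^{-s} ) \std\nu( s ).
\]
Now let $a \to 1+$. Since $f_0( a \bone ) \ge f_0( \bone )$, monotone
convergence shows that $\min\{ | s |, 1 \}$ is $\nu$-integrable. Thus $f_0$
agrees on $( 1, \infty )^p$ with the function
\begin{equation}\label{interior}
\tilde f_0( u ) :=
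\sum_j \int \frac{u_j^\alpha - 1}{\alpha} \std\sigma_j( \alpha ) + B( u ),
\end{equation}
where $B$ has the form (\ref{bern}) and is continuous on $[ 1, \infty )^p$.

\subsection{The boundary}

For $a > 1$, we apply Lemma~\ref{cloning} to $[ a u^{(i)} u^{(l)} ]$ and
$[ u^{(i)} u^{(l)} ]$, and then let $a \to 1+$. This shows that
$\tilde f_0 - f_0$ defines a positive-semidefinite kernel. It is bounded, by
(\ref{incr}), since $f_0( u ) \le \tilde f_0( u ) \le f_0( u + \bone )$. Hence
it has the form (\ref{laplace}). As it vanishes on $( 1, \infty )^p$, its
measure $\mu$ gives no mass to $[ 0, \infty )^p$. After adding $\mu$ to $\nu$
and changing the constant in $B$, the right-hand side of (\ref{interior})
equals $f_0$ everywhere.

\subsection{Counting positive squares}

Let $\Omega$ consist of the tuples
$\omega = ( u_1, \ldots, u_p, x_{p + 1}, \ldots, x_m )$, where $u_j \ge 1$ and
$x_j \in \R^{k_j}$ is within distance $1 / 2$ of $2 e_1$. Taking products and
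inner products coordinatewise gives $\omega \cdot \omega' \in S$, and every
matrix $[ a \, \omega_i \cdot \omega_l ]$ with $a \ge 1$ lies in $\cG^*$. By
Lemma~\ref{cloning}(1), the form
\[
Q_a( \xi ) := \sum_{\omega, \omega'} \xi( \omega ) \xi( \omega' )
f( a \, \omega \cdot \omega' )
\]
on finitely supported functions $\xi : \Omega \to \R$ is not positive definite
on any space of dimension greater than $\kappa( f )$. Write
$\langle \phi \rangle := \sum_\omega \xi( \omega ) \phi( \omega )$ and
\[
\Gamma( \xi ) := \sum_{j \le p} \int \langle u_j^\alpha \rangle^2
\frac{\rd\sigma_j( \alpha )}{\alpha} +
\sum_{j > p} c_j \| \langle x_j \rangle \|^2.
\]
By dominated convergence,
\begin{equation}\label{asymp}
B( a u ) - B( a \bone ) \to \sum_j b_j \log u_j
\qquad \text{as } a \to \infty.
\end{equation}
Hence $Q_a \ge \Gamma + o( 1 )$ on any finite-dimensional space on which
$\langle 1 \rangle = 0$.

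The constant function, the functions $u_j^\alpha$ and the coordinates of the
$x_j$ are linearly independent on $\Omega$. Choose finite sets $A_j$ in the
supports of the $\sigma_j$ and let
$d := \sum_j | A_j | + \sum_{c_j > 0} k_j$. There is then a space $E$ of
dimension $d + 1$ on which the following are linear coordinates:
$\langle 1 \rangle$, the numbers $\langle u_j^\alpha \rangle$ for
$\alpha \in A_j$, and the entries of $\langle x_j \rangle$ for $c_j > 0$. The
form $\Gamma$ is positive definite on the hyperplane of $E$ where
$\langle 1 \rangle = 0$, so $\kappa( f ) \ge d$. In particular, each $\sigma_j$
has finite support. We take $A_j$ to be this support and move all constants
into $B$, which gives (\ref{rep}).

Finally, suppose $\sup B > 0$. By (\ref{asymp}), on $E$ we have that
\[
Q_a( \xi ) \ge \Gamma( \xi ) + B( a \bone ) \langle 1 \rangle^2 +
2 \langle 1 \rangle \sum_j b_j \langle \log u_j \rangle + o( 1 ),
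\]
and $\Gamma + \langle 1 \rangle^2$ is positive definite there. If $b = 0$ then
the third term vanishes and $B( a \bone ) \to \sup B > 0$; otherwise
$B( a \bone ) \to \infty$. In both cases $Q_a$ is positive definite on $E$ for
large $a$, so $\kappa( f ) \ge d + 1$. This proves Theorem~\ref{entrywise}.
\qed

\subsection{Two special cases}

Both of the following are read off from (\ref{count}).

\begin{corollary}\label{operations}
Let $f : [ 1, \infty )^m \to \R$ be such that $f( \bone ) = 1$. Then $f$ sends
$m$-tuples from $\cM_1$ into $\cM_1$ if and only if either $f = B$, or
$f( t ) = C t_j^\alpha + B( t )$ with $C > 0$, $\alpha \in ( 0, 1 ]$ and
$B \le 0$. Here $B$ is as in \textup{(\ref{bern})}.
\end{corollary}

Thus an operation on Lorentz--Gram matrices can grow like a power in only one
of its arguments, and there is no analogue of the Schur product. For $m = 1$
we recover the theorem of \cite{BGKP}, including its discontinuous preservers:
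the jump at $1$ is $\nu( \{ \infty \} )$, and the inequality imposed there on
the drift says that $B \le 0$.

\begin{corollary}
Let $k \ge 2$ and $l \ge 1$. A non-constant function $f$ sends $\cM_k$ into
$\cM_l$ if and only if $f( t ) = 1 + c ( t - 1 )$, where either $c \ge 1$ and
$l \ge k$, or $0 < c < 1$ and $l \ge k + 1$.
\end{corollary}

\section{Berezin kernels}\label{sec:berezin}

From now on we work in the blockwise setting, with $k \ge 2$.

\subsection{The Wallach set}

Let $\cW_N$ be the set of pairs $\lambda = ( \eta, s )$, where $\eta$ is a
partition with $\ell( \eta ) < N$ rows and
\[
s \in \{ \ell( \eta ), \ell( \eta ) + 1, \ldots, N - 1 \} \cup
( N - 1, \infty ).
\]
Let $V_\eta \subseteq ( \C^N )^{\otimes | \eta |}$ be an irreducible
$GL_N( \C )$-module with highest weight $\eta$, and write $T^\eta$ for the
restriction of $T^{\otimes | \eta |}$ to $V_\eta$. For any real $s$ and complex
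$q \times N$ matrices $Z$ and $W$ of norm less than $1$, let
\[
K_{\eta, s}( Z, W ) := ( \det T )^s \, T^\eta,
\qquad \text{where } T := ( I - W^* Z )^{-1}
\]
and the power is the continuous branch equal to $1$ at the origin.

\begin{lemma}\label{wallach}
Let $\ell( \eta ) < N$. The kernel $K_{\eta, s}$ is positive semidefinite for
every $q$ if and only if each of its homogeneous terms is, and this holds if
and only if $( \eta, s ) \in \cW_N$.
\end{lemma}

For $\eta = \emptyset$ this is Berezin's theorem; see
\cite[Theorem~3.8]{Ner}. In general it is a case of the classification of
unitary highest-weight modules \cite{EHW,Jak}. A short proof is given in the
appendix.

Let $\cA$ be the complexification of $\F^{k \times k}$, and let $N := k$ if
$\F \ne \HH$ and $N := 2 k$ if $\F = \HH$.

If $\F$ is $\R$ or $\HH$ then $\cA = \C^{N \times N}$, and elements of $G$
have positive determinant in $\cA$. We let $\Lambda := \cW_N$ and
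\[
\rho_\lambda( g ) := ( \det g )^{-s} ( g^{-*} )^\eta
\qquad \bigl( \lambda = ( \eta, s ) \bigr).
\]
If $\F = \C$ then $\cA = \C^{N \times N} \oplus \C^{N \times N}$, with $g$
embedded as $( g, \bar g )$. We let $\Lambda$ consist of those
$\lambda = ( \eta, s; \eta', s' ) \in \cW_N \times \cW_N$ with
$s - s' \in \Z$, and
\[
\rho_\lambda( g ) := ( \det g^{-*} )^{s - s'} \, | \det g |^{-2 s'} \,
( g^{-*} )^\eta \otimes ( \bar g^{-*} )^{\eta'}.
\]
In each case $\rho_\lambda$ is a representation of $G$, on a space that we call
$V_\lambda$, and $\rho_\lambda( g^* ) = \rho_\lambda( g )^*$. We write
$\lambda = 0$ for the trivial one.

Since $N \ge 2$, any $\lambda \ne 0$ has $s \ge 1$ or $s' \ge 1$. This is the
gap on which everything below depends. It gives that
\begin{equation}\label{gap}
\| \rho_\lambda( t g ) \| \le t^{-2} \prod_j ( \cosh \theta_j( g ) )^{-1}
\qquad ( \lambda \in \Lambda \setminus \{ 0 \}, \ t \ge 1, \ g \in S ).
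\end{equation}

\subsection{Positive transforms}

\begin{proposition}[after Olshanski]\label{bochner}
A continuous transform is positive if and only if it equals $P_\infty + P$,
where $P_\infty \succeq 0$ is constant and
\begin{equation}\label{berezin}
P( g ) = \sum_{i = 1}^\infty \int_{\Lambda \setminus \{ 0 \}}
B_i( \lambda )^* \rho_\lambda( g ) B_i( \lambda ) \std\mu( \lambda ).
\end{equation}
Here $\mu$ is a positive measure and the measurable maps
$B_i( \lambda ) : \C^m \to V_\lambda$ are such that
$\sum_i \int \| B_i \|^2 \std\mu < \infty$.
\end{proposition}
\begin{proof}
By (\ref{ball}), the transform $\rho_\lambda$ is positive exactly when the
kernel $\rho_\lambda( I - Z^* W )$ is positive semidefinite on the open unit
ball of $\F^{q \times k}$ for every $q$. This kernel is
$K_{\eta, s}( Z, W )$, or
$K_{\eta, s}( Z, W ) \otimes K_{\eta', s'}( \bar Z, \bar W )$ if $\F = \C$.
Sufficiency therefore follows from Lemma~\ref{wallach}.

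Conversely, let $F$ be continuous and positive. Testing on two frames shows
that $\| F( g ) \| \le \| F( I ) \|$, and the kernel
$( a, b ) \mapsto F( a^* b )$ on $S$ is positive semidefinite by
Lemma~\ref{cloning}(1). The Gelfand--Naimark--Segal construction gives a
separable Hilbert space $\cK$, a $*$-representation $\pi$ of $S$ and a map
$V : \C^m \to \cK$ such that $F( g ) = V^* \pi( g ) V$ and the vectors
$\pi( a ) V \xi$ span a dense subspace. For a unit vector $v$ in this
subspace, the Cauchy--Schwarz inequality gives that
\[
\| \pi( g ) v \|^2 \le
\bigl\langle v, \pi( ( g^* g )^{2^n} ) v \bigr\rangle^{2^{-n}}.
\]
The inner product is bounded in $n$, so $\pi( g )$ is a contraction. As $F$ is
continuous, $\pi$ is strongly continuous.

\emph{Extension to $G$.} What follows is an elementary case of the
L\"uscher--Mack theorem \cite{LM}. We have that $\pi( t I ) = t^{-D}$ for a
self-adjoint operator $D \ge 0$ whose spectral projections commute with $\pi$.
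If $\F = \C$ then the weight spaces of the central circle also reduce $\pi$.
Splitting $\cK$ into countably many summands, we may suppose that $D \le R$
for some $R < \infty$ and that this circle acts by a character. Then
\[
\pi( g ) := \pi( t I )^{-1} \pi( t g ) \qquad ( t \text{ large} )
\]
extends $\pi$ to a strongly continuous $*$-representation of $G$.

If $0 \preceq H \preceq I$ and $u \ge 0$ then $\| \pi( e^{u H} ) \| \le 1$ and
\[
\| \pi( e^{-u H} ) \| = \| e^{u D} \pi( e^{u ( I - H )} ) \| \le e^{u R},
\]
so the self-adjoint generator $\rd\pi( H )$ is bounded. The elements of
$\mathfrak{gl}_k( \F )$ that act boundedly on smooth vectors form a Lie
subalgebra. It contains the Hermitian matrices and the centre, which generate
$\mathfrak{gl}_k( \F )$ because $k \ge 2$. Hence every generator is bounded.

\emph{Decomposition.} The differential of $g \mapsto \pi( g^{-*} )$ extends to
a $*$-preserving homomorphism from the complex Lie algebra $\cA$ to the bounded
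operators on $\cK$. Its restriction to $\mathfrak{su}( N )$ integrates to a
unitary representation of the simply connected compact group $SU( N )$; there
are two such factors if $\F = \C$. We decompose $\cK$ into isotypic components.
On each multiplicity space the centre of $\cA$ acts through commuting
self-adjoint operators. By the spectral theorem, $\pi$ is a countable sum of
direct integrals of representations given by the formulae for $\rho_\lambda$,
with $s$ and $s'$ real. If $\F = \C$ then $s - s' \in \Z$, because
$\exp( 2 \pi i E_{11} ) = I$.

\emph{The spectrum.} It remains to show that each $\lambda$ in the spectrum
lies in $\Lambda$. Since
\[
\langle \pi( a ) V \xi, \pi( [ X, Y ] ) \pi( b ) V \xi' \rangle =
\langle \xi, F( [ X a, Y b ] ) \xi' \rangle,
\]
Lemma~\ref{cloning}(1) shows that $\pi( [ X, Y ] )$ is a positive-semidefinite
kernel on frames. Compressing by approximate eigenvectors in the multiplicity
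space gives the same for $\rho_\lambda( [ X, Y ] )$, and so for
$\rho_\lambda( I - Z^* W )$. Derivatives are limits of finite differences, so
the matrix of Taylor coefficients of this last kernel at the origin is positive
semidefinite. Real linear coordinates on $\F^{q \times k}$ are complex
coordinates on its complexification, so each homogeneous term is positive
semidefinite on the complexification. Lemma~\ref{wallach} gives that
$\lambda \in \Lambda$; if $\F = \C$, we apply it to each tensor factor, with
the variables of the other set to zero.
\end{proof}

\section{Characterisation of blockwise preservers}\label{sec:block}

A completely positive map $L : \cA \to \C^{m \times m}$ has a minimal
Stinespring representation $L( x ) = W^* \tau( x ) W$. Here $\tau$ is the
direct sum of $r( L )$ irreducible $*$-representations of $\cA$, each of
dimension $N$, and the vectors $\tau( x ) W \xi$ span $\C^{N r( L )}$.

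\begin{theorem}\label{blockwise}
Let $k \ge 2$ and $\F \in \{ \R, \C, \HH \}$. A continuous transform
$F : S \to \C^{m \times m}$ has finite index if and only if
\begin{equation}\label{blockrep}
F( g ) = C + L( g ) - P( g ) \qquad ( g \in S ),
\end{equation}
where $C$ is Hermitian, $L : \cA \to \C^{m \times m}$ is completely positive
and $P$ has the form \textup{(\ref{berezin})}. The three terms are unique, and
\[
\kappa( F ) = n_+( C ) + N r( L ).
\]
\end{theorem}

We obtain the representation first for smooth transforms and then in general,
and we compute the index last.

\subsection{The smooth case}

Suppose $\kappa( F ) < \infty$ and $F$ extends smoothly to a neighbourhood of
$S$. Let $( e_\alpha )$ be a basis for $\F^k$ over $\R$ and consider the
transform
\[
\Phi( g ) := \bigl[ \rd F_g( e_\alpha e_\beta^* ) \bigr]_{\alpha, \beta}.
\]
Let $M = [ g_{i j} ] \in \cG^*$ and $a_1, \ldots, a_n \in \F^k$. If $t > 1$
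then $t M - h [ a_i a_j^* ] \in \cG^*$ for small $h > 0$, as is seen by
adjoining one negative coordinate. We apply Lemma~\ref{cloning}(2), divide by
$h$, and let $h \to 0$ and then $t \to 1$. This gives that
\[
\bigl[ \rd F_{g_{i j}}( a_i a_j^* ) \bigr] \succeq 0.
\]
Repeating each frame once for every $e_\alpha$ shows that $\Phi$ is positive.

By Proposition~\ref{bochner} and (\ref{gap}), we may write
$\Phi = \Phi_\infty + \Phi_0$, where $\Phi_\infty \succeq 0$ is constant,
$\Phi_0$ is positive and $\Phi_0( t g ) = O( t^{-2} )$ uniformly for $g \in S$.
The matrices $e_\alpha e_\beta^*$ span $\F^{k \times k}$, so
$L := \lim_{t \to \infty} \rd F_{t g}$ exists and is independent of $g$. As
$\Phi_\infty \succeq 0$, the matrix $[ L( a_i a_j^* ) ]$ is positive
semidefinite for any $a_i \in \F^k$. Summing over rows, so is
$[ L( x_i^* x_j ) ]$ for any $x_i \in \F^{k \times k}$. Hence the
complex-linear extension of $L$ to $\cA$ is completely positive.

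Let $F_0 := F - L$. Its derivative at $t g$ is $O( t^{-2} )$, so $F_0( t I )$
converges to a Hermitian matrix $C$ as $t \to \infty$. By polar decomposition,
any $g \in S$ is joined to $I$ by a smooth path in $S$. Integrating along the
dilated path shows that $F_0( t g ) - F_0( t I ) = O( t^{-1} )$, so
$F_0( t g ) \to C$.

Given $M = \bigl[ [ X_i, X_j ] \bigr] \in \cG$, write $M = M_+ - M_-$, where
$M_\pm := [ X_{i \pm}^* X_{j \pm} ]$. Consider the path in $\cG^*$ which runs
linearly from $M$ to $M_+$ and continues as $t M_+$ for $t \ge 1$. Its velocity
is a sum of matrices of the form $[ a_i a_j^* ]$. Since $\Phi_0$ is positive,
$F_0[ - ]$ increases along the path in the Loewner order. Thus
$F_0[ M ] \preceq J \otimes C$, so $P := C - F_0$ is positive. As
$P( t I ) \to 0$, Proposition~\ref{bochner} shows that $P$ has the form
(\ref{berezin}).

\subsection{The general case}

Let $F$ be continuous, with finite index. Choose smooth probability densities
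$\chi_n$ for Haar measure on $G$, whose compact supports lie in the interior of
$S$ and shrink to $I$. Let
\[
F_n( g ) := \iint F( a^* g b ) \chi_n( a ) \chi_n( b ) \std a \std b.
\]
This transform is smooth on a neighbourhood of $S$, as the substitution
$b \mapsto g^{-1} b$ shows, and $F_n \to F$ pointwise on $S$. For frames $X_i$,
the matrix $\bigl[ F_n( [ X_i, X_j ] ) \bigr]$ is a limit of compressions of
matrices $\bigl[ F( [ X_i a, X_j b ] ) \bigr]$, with $a$ and $b$ in a finite
subset of $S$. Hence $\kappa( F_n ) \le \kappa( F )$, by
Lemma~\ref{cloning}(1), and $F_n = C_n + L_n - P_n$ as above.

By (\ref{gap}), we have that $P_n( 2 I ) \preceq \frac14 P_n( I )$, and
therefore
\[
2 F_n( 2 I ) - F_n( I ) - F_n( 3 I ) =
P_n( I ) - 2 P_n( 2 I ) + P_n( 3 I ) \succeq \tfrac12 P_n( I ).
\]
The left-hand side converges and $\| P_n( g ) \| \le \| P_n( I ) \|$, so the
$P_n$ are uniformly bounded. The affine maps $C_n + L_n$ are then bounded at
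each point of $S$, which has non-empty interior. Along a subsequence, $C_n \to C$
and $L_n \to L$, with $L$ completely positive. The transform $C + L - F$ is
continuous, and it is positive because it is a pointwise limit of the $P_n$. We
apply Proposition~\ref{bochner} and absorb the constant term into $C$, which
gives (\ref{blockrep}).

\subsection{The index}

Suppose $F$ has the form (\ref{blockrep}) and let $r := r( L )$. By
(\ref{gap}),
\begin{equation}\label{far}
F( t g ) = C + t L( g ) + o( 1 ) \qquad \text{as } t \to \infty,
\end{equation}
which proves uniqueness. If $M = M_+ - M_- \in \cG$ then
\[
F[ M ] \preceq J \otimes C + L[ M_+ ],
\]
and $L[ M_+ ] = [ W^* \tau( X_{i +} )^* \tau( X_{j +} ) W ]$ has rank at most
$N r$. Hence $\kappa( F ) \le n_+( C ) + N r$.

For the reverse inequality, send each finitely supported function
$\xi : S \to \C^m$ to
\[
( y, z ) := \Bigl( \sum_a \xi( a ), \ \sum_a \tau( a ) W \xi( a ) \Bigr)
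\in \C^m \oplus \C^{N r}.
\]
This map is onto, because the pairs $( 1, a )$ with $a \in S$ span
$\C \oplus \cA$ and the Stinespring representation is minimal. Choose a space
$E$ that it sends isomorphically onto $E_+ \oplus \C^{N r}$, where $E_+$ is the
positive spectral subspace of $C$. On $E$, (\ref{far}) gives that
\[
\sum_{a, b} \langle \xi( a ), F( t a^* b ) \xi( b ) \rangle =
\langle y, C y \rangle + t \| z \|^2 + o( 1 ),
\]
which is positive definite for large $t$. By Lemma~\ref{cloning}(1), we have
that $\kappa( F ) \ge n_+( C ) + N r$. This proves Theorem~\ref{blockwise}.
\qed

\section{Three consequences for symmetric spaces}\label{sec:conseq}

We continue to suppose that $k \ge 2$. We state the first two results for
complex targets; real and quaternionic targets are covered by writing their
matrices as complex ones.

\subsection{Blockwise preservers are almost linear}

\begin{corollary}\label{rigid}
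Let $F$ be a continuous transform that sends $\cG_k( \F )$ into $\cG_l( \C )$.
With $\tau$ and $r = r( L )$ as in Theorem~\ref{blockwise}, we have that
$N r \le l$ and that
\[
\theta\bigl( F( g ) \bigr) -
\theta\bigl( \tau( g ) \oplus I_{l - N r} \bigr)
\]
is bounded on $S$. In particular, $F$ is bounded if $l < N$.
\end{corollary}
\begin{proof}
Here $F( I ) = I_l$ and $l = \kappa( F ) = n_+( C ) + N r$. Splitting $C$ into
its positive and negative parts, we may write
\[
F( g ) = U^* \bigl( \tau( g ) \oplus I_{l - N r} \bigr) U - Q( g ),
\]
where $U \in \C^{l \times l}$ and $Q$ is bounded and positive. The matrix $U$
is invertible, since $U^* U = I + Q( I )$. All singular values of $F( g )$ and
of $\tau( g ) \oplus I$ are at least $1$. By Weyl's inequalities, the ratios of
corresponding singular values are therefore bounded above and below, uniformly
in $g$.
\end{proof}

\subsection{Maps that respect congruence}

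For the next result, the map need not come from a blockwise transform.

\begin{corollary}
Let $\Psi : \cX_k( \F ) \to \cX_l( \C )$ be such that
$\theta( \Psi x, \Psi y ) = \varphi( \theta( x, y ) )$ for all $x$ and $y$,
where $\varphi$ is continuous. Then $\Psi$ either has bounded range or is a
quasi-isometric embedding.
\end{corollary}
\begin{proof}
By Lemma~\ref{wallach}, the function $| \det g |^{-2}$ is positive on
$\cG_l( \C )$. Hence
\[
F( g ) := \prod_{j = 1}^l \bigl( \cosh \varphi_j( \theta( g ) ) \bigr)^{-2}
\]
is continuous and positive on $\cG_k( \F )$. By Proposition~\ref{bochner} and
(\ref{gap}), we have that
$F( g ) = P_\infty + O( e^{-\| \theta( g ) \|} )$. If $P_\infty > 0$ then
$\varphi$ is bounded. Otherwise
$d( \Psi x, \Psi y ) \ge c \, d( x, y ) - c'$ for some $c$, $c' > 0$. An
affine upper bound follows by cutting a geodesic into pieces of length at
most~$1$.
\end{proof}

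\subsection{Functions of the Riemannian distance}

\begin{corollary}
Let $h : [ 0, \infty ) \to \R$ be continuous. If the kernel $h( d( x, y ) )$ on
$\cX_k( \F )$ has finitely many positive squares then $h$ is constant. In
particular, if $\varphi$ is continuous and $( \cX_k( \F ), \varphi \circ d )$
maps isometrically into a Hilbert space, a Hilbert sphere or Lobachevsky space
then $\varphi \equiv 0$.
\end{corollary}
\begin{proof}
Write $F( g ) := h( \| \theta( g ) \| )$ in the form (\ref{blockrep}). We have
that $F( u g ) = F( g )$ for $u \in SO( k )$, so the same holds for $L$, by
(\ref{far}). The average of $SO( k )$ is the zero matrix, so $L = 0$. Thus
$P( g ) = \psi( \| \theta( g ) \| )$, where $\psi := C - h$.

Suppose $P \ne 0$. By (\ref{berezin}), the function $t \mapsto P( t I )$ is
strictly decreasing, and therefore so is $\psi$. Let $x > 0$ and
\[
a := \diag( \cosh x, 1, 1, \ldots, 1 ), \qquad
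b := \diag( 1, \cosh x, 1, \ldots, 1 ).
\]
Positivity gives that $P( a b )^2 \le P( a^2 ) P( b^2 )$, that is,
$\psi( \sqrt2 \, x ) \le \psi( y )$, where $\cosh y = \cosh^2 x$. A comparison
of power series shows that $\cosh^2 x > \cosh( \sqrt2 \, x )$, so
$y > \sqrt2 \, x$. This is a contradiction.

For the last claim, take $h$ to be $\varphi^2$, $-\cos \varphi$ or
$\cosh \varphi$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The question in \cite{BGKP} about a fixed number of positive squares has a
positive answer: there is an explicit calculus in every finite signature. It
resembles the Bernstein calculus only when the source has a single positive
square. Further positive squares in the target merely allow further terms,
whereas further positive squares in the source leave only linear growth.

Several questions are not settled here. We do not treat the problem for
matrices of one fixed size, nor the complex and quaternionic spaces of rank
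one. Theorem~\ref{blockwise}, unlike Theorem~\ref{entrywise}, assumes
continuity. Finally, when the target has rank at least two, vector distances
do not determine Gram blocks. For maps that only respect congruence of pairs
we have obtained a coarse dichotomy, but not a description of every possible
function $\varphi$.

\appendix

\section{Proof of Lemma~\ref{wallach}}

Let $T := ( I - A )^{-1}$ and $K^{(p)}( A ) := ( \det T )^s \, T^{\otimes p}$
for $A \in \C^{N \times N}$ with $\| A \| < 1$. Let
$Y_j := \sum_{i < j} ( i \ j )$ be the Jucys--Murphy elements, acting by
permutation of tensor factors. We have that $\rd T( H ) = T H T$ and
$\rd \log \det T( H ) = \tr( T H )$, so
\[
\rd K^{(p)}_A( H ) = \tr_{p + 1}\bigl( ( s + Y_{p + 1} ) K^{(p + 1)}( A )
( I \otimes H ) \bigr),
\]
where $\tr_{p + 1}$ is the partial trace over the last factor. Iterating this
identity gives the Taylor series
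\[
K^{(p)}( A ) = \sum_{n = 0}^\infty \frac{1}{n!}
\tr_{p + 1, \ldots, p + n}\bigl( C_n ( I \otimes A^{\otimes n} ) \bigr),
\qquad \text{where } C_n := \prod_{j = p + 1}^{p + n} ( s + Y_j ).
\]

Take $p = | \eta |$. The self-adjoint operator $C_n$ commutes with the product
$\mathfrak{S}_p \times \mathfrak{S}_n$ of symmetric groups, so it preserves
$V_\eta \otimes ( \C^N )^{\otimes n}$. In Young's orthogonal basis, $Y_j$ acts
by the content (column minus row) of the box containing $j$ \cite{OV}. By
Schur--Weyl duality, the eigenvalues of $C_n$ on
$V_\eta \otimes ( \C^N )^{\otimes n}$ are therefore exactly the numbers
\begin{equation}\label{content}
\prod_{( i, j ) \in \zeta / \eta} ( s + j - i ),
\end{equation}
where $\zeta \supseteq \eta$ has $p + n$ boxes and at most $N$ rows.

For $v_i \in V_\eta$, the $n$th term of
$\sum_{i, j} v_i^* K_{\eta, s}( Z_i, Z_j ) v_j$ equals
\[
\frac{1}{n!} \tr( C_n R^* R ), \qquad \text{where }
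R := \sum_i v_i^* \otimes Z_i^{\otimes n} :
V_\eta \otimes ( \C^N )^{\otimes n} \to ( \C^q )^{\otimes n}.
\]
If the numbers (\ref{content}) are non-negative then every term is positive
semidefinite, and hence so is the kernel.

Conversely, if the kernel is positive semidefinite then so is each term, as is
seen by averaging against $e^{-i n u}$ over the points $e^{i u} Z_i$. By
polarisation, every $\mathfrak{S}_n$-equivariant map occurs as $R$. If
$q \ge n$ then $( \C^q )^{\otimes n}$ contains every irreducible representation
of $\mathfrak{S}_n$. Thus $R^* R$ may be taken to be the projection onto any
irreducible subspace of an eigenspace of $C_n$, and all the numbers
(\ref{content}) must be non-negative.

It remains to see when this happens. Let $\ell := \ell( \eta )$. Adding boxes
to the first column gives the conditions
\[
( s - \ell ) ( s - \ell - 1 ) \cdots ( s - j ) \ge 0
\qquad ( \ell \le j \le N - 1 ),
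\]
which force $( \eta, s ) \in \cW_N$. If $s \ge N - 1$ then every factor in
(\ref{content}) is non-negative. If $s$ is an integer with
$\ell \le s < N - 1$ then either $\zeta$ has at most $s$ rows and every factor
is positive, or $\zeta / \eta$ contains the box $( s + 1, 1 )$ and the product
vanishes. \qed

\end{document}
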